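\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}} \def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\F{\mathbb{F}}
\def\a{\alpha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[The Thurston norm in bounded dimension]{The Thurston norm and unitary representations of bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Thurston norm of an irreducible 3-manifold is detected by the twisted Alexander polynomials of a unitary representation whose dimension depends only on the set of homeomorphism types of the hyperbolic pieces. For graph manifolds, closed or not, dimension $338$ suffices. No such bounds hold for representations with finite image.
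\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N$ be a 3-manifold. (All our 3-manifolds are compact, connected and orientable, and their boundary is a possibly empty union of tori.) The \emph{Thurston norm} $x_N(\phi)$ of $\phi\in H^1(N;\Z)$ is the least value of $\sum_i\max\{-\chi(\Sigma_i),0\}$, where the $\Sigma_i$ are the components of a properly embedded surface dual to $\phi$; see \cite{Th86}.

A representation $\a\colon\pi_1(N)\to\GL(k,\C)$ determines a twisted Alexander polynomial, or twisted Reidemeister torsion, $\tau(N,\phi,\a)\in\C(t)$. We recall it in Section~\ref{sec:sharp}. Friedl and Kim \cite{FK06} proved that every non-zero $\phi$ satisfies
\begin{equation}\label{eq:fk}
\max\{0,\deg\tau(N,\phi,\a)\}\leq k\cdot x_N(\phi),
\end{equation}
with equality if $\phi$ is fibered. We say that $\a$ \emph{detects the Thurston norm} if \eqref{eq:fk} is an equality for all non-zero $\phi$. The following theorem is due to Friedl and Vidussi \cite{FV15}, and for closed graph manifolds to Friedl and Nagel \cite{FN15}.

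\begin{theorem}\label{thm:fv}
The Thurston norm of an irreducible 3-manifold is detected by a unitary representation with finite image.
\end{theorem}

These representations are induced from finite covers, and the proofs give no control over their dimension. One would like to know whether a single dimension works for all $N$. Dunfield, Friedl and Jackson \cite{DFJ12} conjectured that a lift of the holonomy to $\SL(2,\C)$ detects the genus of a hyperbolic knot. Agol and Dunfield \cite{AD15} proved this for libroid knots, and they explained why a uniform bound on the dimension should give short algebraic certificates for the genus. Nichols \cite{Ni18} showed that no such bound exists if one certifies sutured handlebodies by solvable representations.

Our first result settles the question for graph manifolds, that is, for irreducible 3-manifolds all of whose JSJ pieces are Seifert fibered.

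\begin{theorem}\label{thm:graph}
Let $N$ be a graph manifold, with or without boundary. Then some representation $\a\colon\pi_1(N)\to U(338)$ detects the Thurston norm of $N$.
\end{theorem}

In general we show that the dimension can be made independent of the Seifert fibered pieces, of the gluing maps, and of the number of pieces.

\begin{theorem}\label{thm:main}
Let $\mathcal Y$ be a finite set of hyperbolic 3-manifolds. Then there is an integer $k$ with the following property. If $N$ is an irreducible 3-manifold and each hyperbolic JSJ piece of $N$ is homeomorphic to a member of $\mathcal Y$, then some representation $\a\colon\pi_1(N)\to U(k)$ detects the Thurston norm of $N$.
\end{theorem}

For example, if $\mathcal Y$ consists of the exterior of the Whitehead link we obtain:

\begin{corollary}\label{cor:knots}
There is an integer $k$ such that the following holds. Let $K$ be any knot built from non-trivial torus knots by repeated connected sums, cablings and Whitehead doublings, with any twisting. Then the genus of $K$ is detected by a $k$-dimensional unitary representation.
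\end{corollary}

These results cannot be obtained by making Theorem~\ref{thm:fv} effective, because they all fail for representations with finite image.

\begin{proposition}\label{prop:finite}
Given any $k$, there are a closed graph manifold and a knot as in Corollary~\ref{cor:knots} whose Thurston norms are not detected by any complex representation with finite image and of dimension at most $k$.
\end{proposition}

\begin{remark}
\begin{enumerate}
\item We fall short of a bound that is valid for all irreducible 3-manifolds. If $N$ itself is hyperbolic, then Theorem~\ref{thm:main} says no more than Theorem~\ref{thm:fv}.
\item The proof of Theorem~\ref{thm:graph} uses neither virtual fibering nor virtual specialness. The proof of Theorem~\ref{thm:main} uses them only for hyperbolic manifolds.
\item Faithful linear representations of graph manifold groups were recently constructed by Wise \cite{Wi26} and by Wu and Ye \cite{WY26}. The property we need is a different one: no Seifert fiber may have the eigenvalue~$1$.
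\end{enumerate}
\end{remark}

We conclude with an outline of the argument. We prescribe a \emph{standard} representation on each JSJ torus, taken from a finite list, and then extend over the pieces one at a time. This plan goes back to Hempel's use of characteristic covers \cite{He87}. Over a Seifert fibered piece we extend by means of the Agnihotri--Woodward--Belkale inequalities. The point there is that an exceptional fiber of any order can be accommodated in a fixed dimension. Over a hyperbolic piece we use sums of the induced characters of \cite{FV15}. A convexity argument produces multiplicities for which the boundary values are exactly the prescribed ones.

\subsection*{Convention.}
We write $\mu_n$ for the group of $n$-th roots of unity. A character is a homomorphism to $U(1)$. A 3-manifold is hyperbolic if its interior has a complete hyperbolic metric of finite volume.

\section{Sharp representations}\label{sec:sharp}

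\subsection{Twisted Reidemeister torsion}

Let $M$ be a 3-manifold or a torus, let $\a\colon\pi_1(M)\to\GL(k,\C)$ be a representation, and let $\phi\in H^1(M;\Z)$. We allow $\phi=0$. The rule $g\mapsto t^{\phi(g)}\a(g)$ defines a chain complex $C_*(M;\C(t)^k)$. If it is acyclic, then $\tau(M,\phi,\a)$ denotes its Reidemeister torsion. Otherwise we put $\tau(M,\phi,\a)=0$. The torsion is defined up to a factor $ct^j$ with $c\ne0$, and $\doteq$ denotes equality up to such a factor. We normalize it so that a solid torus with core $g$ has torsion $\det(1-t^{\phi(g)}\a(g))^{-1}$. For $\phi\neq0$ this is the invariant used in \cite{FV15}. We refer to \cite{Tu01} for its basic properties.

The degree of a non-zero Laurent polynomial is the difference between its highest and its lowest exponent. We set $\deg(p/q)=\deg p-\deg q$ and $\deg 0=0$.

We call $\a\colon\pi_1(M)\to U(k)$ \emph{sharp} if
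\[ \tau(M,\phi,\a)\neq0\quad\text{and}\quad \deg\tau(M,\phi,\a)=k\cdot x_M(\phi)\]
for every $\phi\in H^1(M;\Z)$, including $\phi=0$. A sharp representation detects the Thurston norm, and a direct sum of sharp representations is sharp.

\subsection{Two criteria for sharpness}

The next two lemmas are well known. Arguments of this kind are the starting point of \cite{FN15}.

\begin{lemma}\label{lem:glue}
Let $N$ be an irreducible 3-manifold and let $\a\colon\pi_1(N)\to U(k)$ be a representation. Suppose that $\a$ is sharp on each JSJ piece, and that on each JSJ torus it is a sum of non-trivial characters. Then $\a$ is sharp.
\end{lemma}

\begin{proof}
Fix $\phi$. The complex of each JSJ torus is acyclic with torsion $\doteq1$. By the Mayer--Vietoris formula, $\tau(N,\phi,\a)$ is the product of the torsions of the pieces. On the other hand $x_N(\phi)$ is the sum of the Thurston norms of the restrictions of $\phi$ to the pieces \cite[Proposition~3.5]{EN85}.
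\end{proof}

\begin{lemma}\label{lem:fiber}
Let $M$ be a Seifert fibered 3-manifold with non-empty boundary, with regular fiber $h$, and with base orbifold $B$ such that $\chi(B)\leq0$. Let $\a\colon\pi_1(M)\to U(k)$ be a representation. If $1$ is not an eigenvalue of $\a(h)$, then $\a$ is sharp.
\end{lemma}

\begin{proof}
Let $f_j$ be the exceptional fibers and $a_j$ their orders. Since $f_j^{a_j}=h$, no $\a(f_j)$ has the eigenvalue $1$. Removing the $f_j$ leaves a circle bundle over a surface $B^\circ$, which collapses to a circle bundle over a graph. The torsion formula for this decomposition gives
\[ \tau(M,\phi,\a)\doteq \det\big(1-t^{\phi(h)}\a(h)\big)^{-\chi(B^\circ)}\prod_j\det\big(1-t^{\phi(f_j)}\a(f_j)\big)^{-1}.\]
This is non-zero. As $\chi(B)=\chi(B^\circ)+\sum_j1/a_j$, its degree is $-k\,\chi(B)\,|\phi(h)|$. Finally $x_M(\phi)=-\chi(B)\,|\phi(h)|$. Indeed, $\phi$ is dual to a horizontal fiber surface if $\phi(h)\neq0$, and to vertical annuli and tori otherwise.
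\end{proof}

\subsection{Standard representations of a torus}\label{sec:standard}

Fix a positive integer $n$ and a prime $\ell$. Let $T$ be a torus. A \emph{line} is a one-dimensional subspace of $H_1(T;\F_\ell)$. There are $\ell+1$ lines, and every slope on $T$ reduces to one of them. A \emph{type} is a set $\Lambda$ of lines with $1\leq|\Lambda|\leq\ell$. Given a type we put
\[ A(\Lambda):=\{\theta\colon\pi_1(T)\to\mu_\ell \mid \theta\text{ is non-trivial on every line in }\Lambda\}.\]
This set has $(\ell-1)(\ell+1-|\Lambda|)$ elements. It is invariant under the action of $\F_\ell^\times$ by taking powers.

A representation of $\pi_1(T)$ is \emph{standard of type $\Lambda$ and multiplicity $\nu$} if it is isomorphic to
\[ \bigoplus_{\eta^n\in A(\Lambda)}\eta^{\oplus\nu},\]
where $\eta$ runs through the characters of $\pi_1(T)$. Its dimension is
\begin{equation}\label{eq:dim}
k=\nu\, n^2(\ell-1)(\ell+1-|\Lambda|),
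\end{equation}
and it does not contain the trivial character. We say that $k$ is \emph{admissible for $\Lambda$} if \eqref{eq:dim} holds for a positive integer $\nu$ that is divisible by $2$ and by $\ell$.

\section{Products of unitary matrices}\label{sec:products}

\subsection{The weight of a conjugacy class}

Let $d\geq2$. The conjugacy classes of $SU(d)$ correspond to the vectors $\xi\in\R^d$ with
\begin{equation}\label{eq:alcove}
\xi_1\geq\dots\geq\xi_d\geq\xi_1-1,\qquad \xi_1+\dots+\xi_d=0,
\end{equation}
the eigenvalues being $\exp(2\pi\sqrt{-1}\,\xi_i)$. For $I\subset\{1,\dots,d\}$ we write $\xi(I)=\sum_{i\in I}\xi_i$. If $I=\{i_1<\dots<i_r\}$ we also write
\[ c(I):=\sum_{j=1}^r(d-r+j-i_j).\]
This is the codimension of the corresponding Schubert variety in the Grassmannian of $r$-planes in $\C^d$. We need the following consequence of the results of Agnihotri and Woodward \cite{AW98} and Belkale \cite{Be01}.

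\begin{theorem}\label{thm:awb}\textbf{\emph{(Agnihotri--Woodward, Belkale)}}
Let $\xi^1,\dots,\xi^m$, with $m\geq3$, be vectors satisfying \eqref{eq:alcove}. Suppose that
\[ \xi^1(I_1)+\dots+\xi^m(I_m)\leq e\]
whenever $I_1,\dots,I_m$ are subsets of a common size $r$, with $0<r<d$, and $e\geq0$ is an integer such that
\begin{equation}\label{eq:gw}
c(I_1)+\dots+c(I_m)=r(d-r)+ed.
\end{equation}
Then there are matrices $A_j\in SU(d)$ in the classes $\xi^j$ with $A_1\cdots A_m=1$.
\end{theorem}

The cited papers require the inequality only when a certain Gromov--Witten invariant is non-zero. Equation~\eqref{eq:gw} is the dimension condition that is necessary for this.

Let $\rho_i:=(d+1-2i)/(2d)$. We call the class of $\rho$ the \emph{Coxeter class}. It is closed under inversion. We say that a class $\xi$ has \emph{weight at least $w$} if
\[ (\xi-\rho)(I)\leq(1-w)\,\frac{r(d-r)}{2d}\]
for all $r$ and all subsets $I$ of size $r$. Thus the Coxeter class has weight at least~$1$.

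\begin{lemma}\label{lem:weights}
Let $m\geq3$, and suppose that classes $\xi^1,\dots,\xi^m$ of $SU(d)$ have weights at least $w_1,\dots,w_m$, where $\sum_jw_j\geq2$. Then there are matrices $A_j$ in these classes with $A_1\cdots A_m=1$.
\end{lemma}

\begin{proof}
Write $R=r(d-r)/(2d)$. A direct calculation gives $\rho(I)=c(I)/d-R$. So \eqref{eq:gw} implies $\sum_j\rho(I_j)=e+(2-m)R$, and therefore
\[ \sum_j\xi^j(I_j)\leq e+(2-m)R+\sum_j(1-w_j)R\leq e.\]
Now Theorem~\ref{thm:awb} applies.
\end{proof}

\subsection{Classes of large weight}

If the entries of $\delta\in\R^d$ sum to zero, then
\begin{equation}\label{eq:pairs}
\delta(I)=\frac1d\sum_{i\in I}\sum_{j\notin I}(\delta_i-\delta_j).
\end{equation}
We use this identity twice, first for the classes that will be assigned to boundary curves and then for those that will be assigned to exceptional fibers.

\begin{lemma}\label{lem:boundary}
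If the eigenvalues of a class in $SU(d)$, counted with multiplicity, are invariant under multiplication by $\mu_n$, then the class has weight at least $1-\frac2n+\frac2d$.
\end{lemma}

\begin{proof}
Extend $\xi$ and $\rho$ to non-increasing sequences indexed by $\Z$, using $\xi_{i+d}=\xi_i-1$ and $\rho_{i+d}=\rho_i-1$. The hypothesis says that $n$ divides $d$ and that $\xi_{i+d/n}=\xi_i-1/n$. Hence $\delta=\xi-\rho$ has period $d/n$. For $0<j-i<d/n$ we have
\[ 0\leq\xi_i-\xi_j\leq\frac1n\quad\text{and}\quad \frac1d\leq\rho_i-\rho_j\leq\frac1n-\frac1d.\]
It follows that $|\delta_i-\delta_j|\leq\frac1n-\frac1d$ for all $i$ and $j$. The lemma follows from \eqref{eq:pairs}.
\end{proof}

\begin{lemma}\label{lem:root}
Let $a\geq2$ and $z\in\mu_d$. Then there is a matrix $A\in SU(d)$ with $A^a=z\cdot1$ whose class has weight at least $(1-\frac1a)(1-\frac2d)$.
\end{lemma}

Note that no relation between $a$ and $d$ is assumed.

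\begin{proof}
Write $z=\exp(2\pi\sqrt{-1}\,b/d)$ with $b\in\Z$. The numbers $b/d-a\rho_i$ sum to the integer $b$. So there are real numbers $u_1,\dots,u_d$ with
\[ u_i\equiv b/d-a\rho_i \pmod{\Z}\quad\text{and}\quad u_1+\dots+u_d=0.\]
We choose them so as to minimize $\sum u_i^2$. Then $|u_i-u_j|\leq1$ for all $i$ and $j$.

Put $\xi_i:=\rho_i+u_i/a$. Each of the numbers $\xi_i-\xi_{i+1}$ and $\xi_d-\xi_1+1$ is an integer multiple of $1/a$ and is at least $1/d-1/a$. These numbers are therefore non-negative, and $\xi$ satisfies \eqref{eq:alcove}. Since $a\xi_i\equiv b/d$, a matrix $A$ in this class satisfies $A^a=z\cdot1$.

Let $g=\gcd(a,d)$. The residues of the $u_i$ run through a coset of the subgroup of order $d/g$ in $\R/\Z$, and each residue occurs $g$ times. Reorder the $u_i$ as $v_1\geq\dots\geq v_d$. Suppose that $i<j$ and that $v_i-v_j=sg/d$ with $s\geq1$. Since $v_1-v_d\leq1$, each of the $s-1$ possible values strictly between $v_j$ and $v_i$ occurs exactly $g$ times. Hence $j-i\geq(s-1)g+1$. We conclude that
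\[ v_i-v_j\leq\frac{j-i+g-1}{d}\quad\text{for all }i<j.\]
The average of $j-i$ over all pairs $i\leq r<j$ is $d/2$. By \eqref{eq:pairs}, every $I$ of size $r$ thus satisfies
\[ u(I)\leq v_1+\dots+v_r\leq\Big(1+\frac{2(g-1)}{d}\Big)\frac{r(d-r)}{2d}.\]
Since $\xi-\rho=u/a$ and $g\leq a$, the weight is at least
\[ 1-\frac1a\Big(1+\frac{2(a-1)}{d}\Big)=\Big(1-\frac1a\Big)\Big(1-\frac2d\Big).\qedhere\]
\end{proof}

\section{Seifert fibered pieces}

In this section $n$ and $\ell$ are as in Section~\ref{sec:standard}.

\begin{proposition}\label{prop:seifert}
Suppose that $n\geq13$. Let $M$ be a Seifert fibered 3-manifold with non-empty boundary whose base orbifold $B$ has $\chi(B)<0$. For each boundary torus $T$ let $\Lambda_T$ be a type that contains the line of the fiber. If $k$ is admissible for every $\Lambda_T$, then there is a sharp representation $\pi_1(M)\to U(k)$ that is standard of type $\Lambda_T$ on each $T$.
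\end{proposition}

\begin{proof}
If $B$ is orientable, then $\pi_1(M)$ has generators $h,x_i,y_i,q_j,c_T$, where $h$ is central, and relations
\[ q_j^{a_j}h^{b_j}=1,\qquad \prod_i[x_i,y_i]\prod_jq_j\prod_Tc_T=1.\]
Here $a_j\geq2$, and $h,c_T$ form a basis of $\pi_1(T)$. If $B$ is not orientable, then there are no $y_i$, each $[x_i,y_i]$ is replaced by $x_i^2$, and $x_ihx_i^{-1}=h^{-1}$. The $q_j$ and $c_T$ still commute with $h$.

Let $L$ be the set of all $\lambda\in U(1)$ with $\lambda^n\in\mu_\ell\setminus\{1\}$. In the $k$-dimensional standard representation of type $\Lambda_T$, the eigenvalues of $h$ are the elements of $L$. Each of them has multiplicity
\[ d:=\frac{k}{n(\ell-1)}=\nu_T\,n\,(\ell+1-|\Lambda_T|),\]
where $\nu_T$ denotes the multiplicity of the representation. The number $d$ does not depend on $T$. Since $\nu_T$ is divisible by $2$ and by $\ell$, we have $d\geq2n$, and $\lambda^d=1$ for all $\lambda\in L$.

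Fix $\lambda\in L$. On the $\lambda$-eigenspace of $h$, the eigenvalues of $c_T$ are all the $n$-th roots of certain elements of $\mu_\ell$, each repeated $\nu_T$ times. They are invariant under $\mu_n$ and their product is $1$. So they define a conjugacy class $\mathcal C_T(\lambda)$ of $SU(d)$. We now form the following list of classes:
\begin{enumerate}
\item two Coxeter classes for each factor $[x_i,y_i]$, or one for each factor $x_i^2$;
\item for each $j$, the class given by Lemma~\ref{lem:root} for $a=a_j$ and $z=\lambda^{-b_j}$;
\item for each $T$, the class $\mathcal C_T(\lambda)$.
\end{enumerate}

\begin{claim}
The list has at least three entries, and their weights add up to at least~$2$.
\end{claim}

If the list has $m$ entries, then $\chi(B)=2-m+\sum_j1/a_j$, so $m\geq3$. Set aside one class of the third kind. By Lemmas~\ref{lem:boundary} and~\ref{lem:root}, each remaining class has weight at least $\omega(1-2/d)$, where $\omega$ equals $1$, $1-1/a_j$ or $11/13$ according to its kind. We have $\omega\geq2/3$, except that $\omega=1/2$ when $a_j=2$. The sum of these numbers $\omega$ is therefore at least $7/6$, unless $B$ is a disk with two cone points of order~$2$. That case is excluded, since $\chi(B)<0$. As $n\geq13$ and $d\geq26$, the total weight is at least
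\[ 1-\frac2n+\frac2d+\frac76\Big(1-\frac2d\Big)=\frac{13}{6}-\frac2n-\frac1{3d}\geq\frac{13}6-\frac2{13}-\frac1{78}=2.\]
This proves the claim.

By Lemma~\ref{lem:weights} there are unitary transformations of $V_\lambda:=\C^d$ in the listed classes whose product is $1$. Let $V=\bigoplus_{\lambda\in L}V_\lambda$, a space of dimension $k$. On $V_\lambda$ we let $h$ act as $\lambda$, and we let $q_j$ and $c_T$ act by the transformations just found.

It remains to define the action of the $x_i$ and $y_i$. Suppose that $B$ is orientable, and let $E$ and $E'$ be the two transformations of $V_\lambda$ that belong to $[x_i,y_i]$. Then $E'$ is conjugate to $E^{-1}$. We let $x_i$ act as $E$, and we choose $y_i$ such that $y_iE^{-1}y_i^{-1}=E'$.

Suppose that $B$ is not orientable, and let $E_\lambda$ be the transformation of $V_\lambda$ that belongs to $x_i^2$. For each pair $\{\lambda,\lambda^{-1}\}$ of distinct elements of $L$, choose an isometry $X\colon V_\lambda\to V_{\lambda^{-1}}$ with $XE_\lambda X^{-1}=E_{\lambda^{-1}}$. We let $x_i$ act as $X$ on $V_\lambda$ and as $E_\lambda X^{-1}$ on $V_{\lambda^{-1}}$. If $-1\in L$, we let $x_i$ act on $V_{-1}$ as a unitary square root of $E_{-1}$.

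In both cases all relations hold. The resulting representation has the required restrictions to the boundary, and it is sharp by Lemma~\ref{lem:fiber}.
\end{proof}

One further Seifert fibered manifold occurs as a JSJ piece, namely the twisted $I$-bundle $Q$ over the Klein bottle. We regard $Q$ as a circle bundle over the M\"obius band with fiber $h$. Then $\pi_1(Q)=\langle x,h\mid xhx^{-1}=h^{-1}\rangle$, and $\pi_1(\partial Q)$ is the subgroup of index two with basis $x^2,h$. Conjugation by $x$ defines an involution $\sigma$ of $\pi_1(\partial Q)$. Note that $\sigma$ acts trivially on $H_1(\partial Q;\F_2)$.

\begin{lemma}\label{lem:klein}
Let $\Lambda$ be a $\sigma$-invariant type that contains the line of $h$, and let $k$ be admissible for $\Lambda$. Then there is a sharp representation $\pi_1(Q)\to U(k)$ that is standard of type $\Lambda$ on $\partial Q$.
\end{lemma}

\begin{proof}
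Let $\beta$ be the standard representation of type $\Lambda$ and dimension $k/2$. Then $\beta\circ\sigma\cong\beta$. So the representation of $\pi_1(Q)$ induced by $\beta$ restricts to $\beta\oplus\beta$. It is sharp by Lemma~\ref{lem:fiber}.
\end{proof}

\section{Hyperbolic pieces}

Throughout this section $Y$ is a hyperbolic 3-manifold with non-empty boundary.

\subsection{The results of Agol and Wise}

We use the following three facts.
\begin{enumerate}
\item[(A)] The fundamental group of a hyperbolic 3-manifold is virtually RFRS \cite{Ag08,Ag13,Wi21}. Consequently, if $g$ is an element of infinite order in a lattice $\Gamma\subset\operatorname{PSL}(2,\C)$, then some power of $g$ lies in a finite index normal subgroup $\Gamma'$ and is non-zero in $H_1(\Gamma';\Q)$.
\item[(B)] There is a finite regular cover of $Y$ in which the pullback of every non-zero class in $H^1(Y;\R)$ is \emph{quasi-fibered}, that is, a limit of fibered classes. See \cite{Ag08} and \cite[Section~5]{FV15}.
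\item[(C)] There is an $n_1$ such that for every positive multiple $n$ of $n_1$ the manifold $Y$ has a finite regular cover in which each torus over a boundary torus $T$ corresponds to the subgroup $n\cdot\pi_1(T)$. This follows from the work of Wise \cite{Wi21}; see \cite[Section~4]{DLW15}.
\end{enumerate}

\subsection{Separating slopes in homology}

Let $\mathcal S$ be the set of slopes on $\partial Y$. It is the disjoint union of the projective lines $\mathbb P(H_1(T;\Q))$. Let $Y'\to Y$ be a finite cover and let $a$ be a slope on $T$. Take a torus $T'$ over $T$ and a non-zero class in $H_1(T';\Q)$ that projects to a multiple of $a$. We call the image of such a class in $H_1(Y';\Q)$ a \emph{lift} of $a$.

\begin{lemma}\label{lem:slopes}
There is a finite regular cover of $Y$ in which any two lifts of distinct slopes are linearly independent. The same then holds in every further finite cover.
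\end{lemma}

\begin{proof}
Given a finite cover $Y'$, let $R(Y')\subset\mathcal S\times\mathcal S$ be the set of pairs of slopes that have linearly dependent lifts. For two fixed boundary tori of $Y'$, dependence is the vanishing of a bilinear map. So $R(Y')$ is Zariski closed. If $Y''$ covers $Y'$, then $R(Y'')\subset R(Y')$. By the descending chain condition, some finite regular cover has a set $R(Y')$ that is contained in all the others. It therefore suffices to treat a single pair of distinct slopes $a$ and $b$.

By Thurston's Dehn filling theorem for orbifolds \cite{DM94}, for large $j$ the group $\Gamma=\pi_1(Y)/\langle\!\langle b^j\rangle\!\rangle$ is a lattice in $\operatorname{PSL}(2,\C)$ in which $a$ has infinite order. Choose $\Gamma'$ for the element $a$ as in (A), and let $Y_a$ be the corresponding cover of $Y$. Since $\Gamma'$ is normal, the map $H_1(Y_a;\Q)\to H_1(\Gamma';\Q)$ is non-zero on every lift of $a$. It vanishes on every lift of $b$, since $b$ has finite order in $\Gamma$. Exchanging $a$ and $b$ gives a cover $Y_b$. In a common cover of $Y_a$ and $Y_b$, every lift of $a$ is independent of every lift of $b$.
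\end{proof}

\subsection{Prescribing the boundary values}

\begin{proposition}\label{prop:hyp}
There is an $n_0$ such that for each positive multiple $n$ of $n_0$ there is a finite set $S\subset\mathcal S$ with the following property. Let $s\geq1$, and let $\ell$ be a prime that is sufficiently large in terms of $Y$, $n$ and $s$. For each boundary torus $T$ let $\Lambda_T$ be a type with at most $s$ elements that contains the reductions of the slopes of $S$ on $T$. Then there is a sharp representation of $\pi_1(Y)$ that is standard of type $\Lambda_T$ on each $T$.
\end{proposition}

\begin{proof}
\emph{Step 1: the cover.} Take a common finite regular cover $Y_0$ of the covers in (B) and in Lemma~\ref{lem:slopes}. Let $n_0$ be $n_1$ times the degree of $Y_0$. Given a multiple $n$ of $n_0$, intersect $\pi_1(Y_0)$ with the subgroup provided by (C). We obtain a finite regular cover $p\colon Y'\to Y$ which has the properties in (B), in (C) and in Lemma~\ref{lem:slopes}.

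Let $F=H_1(Y';\Z)/\text{torsion}$, and let $T_1,\dots,T_b$ be the boundary tori of $Y'$. If $T_i$ lies over $T$, we denote by
\[ \iota_i\colon\pi_1(T)\xrightarrow{\ \cdot n\ } n\cdot\pi_1(T)=\pi_1(T_i)\longrightarrow F\]
the natural map. It is injective by Lemma~\ref{lem:slopes}, so its image spans a plane $P_i\subset F\otimes\Q$. In particular $F$ has rank at least two. Suppose that $P_i=P_j$. By the same lemma, $T_i$ and $T_j$ lie over the same torus, and $\iota_j^{-1}\iota_i$ preserves every slope. Hence $\iota_j$ is a rational multiple of $\iota_i$.

\smallskip
\emph{Step 2: sharp induced characters.} Let $\Delta=\sum_{f\in F}a_ff$, with $a_f\in\Z$, be the multivariable Alexander polynomial of $Y'$, and let $\operatorname{supp}\Delta$ be the set of $f$ with $a_f\ne0$. This set is non-empty, since $Y'$ is fibered. Let $D\subset F\setminus\{0\}$ be the set of differences of distinct elements of $\operatorname{supp}\Delta$.

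\begin{claim}
Suppose that $\ell>|\operatorname{supp}\Delta|$. Let $\psi\colon F\to\mu_\ell$ be a non-trivial character with $\psi(f)\neq1$ for all $f\in D$. Then the induced representation $\Ind\psi$ of $\pi_1(Y)$ is sharp.
\end{claim}

This is essentially the argument of \cite[Section~5]{FV15}. Let $\phi\in H^1(Y;\Z)$. The manifold $Y'$ has the simple homotopy type of a 2-complex with one vertex and Euler characteristic zero. Deleting the column of a generator $g$ from its Alexander matrix leaves a minor equal to $(g-1)\Delta$, up to a unit; see \cite{Tu01}. Together with Shapiro's lemma this gives
\[ \tau(Y,\phi,\Ind\psi)\doteq\tau(Y',p^*\phi,\psi)\doteq\sum_{f}a_f\,\psi(f)\,t^{p^*\phi(f)}.\]
The values of $\psi$ on $\operatorname{supp}\Delta$ are distinct, and they form a proper subset of $\mu_\ell$. They are therefore linearly independent over $\Q$, and no cancellation occurs in the sum. So the torsion is non-zero, and its degree is the Alexander norm of $p^*\phi$. By \cite{Mc02} and by continuity, the Alexander norm equals the Thurston norm on quasi-fibered classes. Finally $x_{Y'}(p^*\phi)=\deg(p)\cdot x_Y(\phi)$ by \cite{Ga83}. This proves the claim.

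\smallskip
\emph{Step 3: reduction modulo $\ell$.} Let $S$ be the set of slopes $a$ such that some $\iota_i(a)$ either is proportional to an element of $D$, or spans a one-dimensional intersection $P_i\cap P_j$. This set is finite. Let $\overline P_i\subset F\otimes\F_\ell$ be the image of $\iota_i$ modulo $\ell$. After excluding finitely many primes we may assume the following:
\begin{enumerate}
\item[(a)] each $\overline P_i$ is a plane, and each element of $D$ is non-zero modulo $\ell$;
\item[(b)] if $P_i=P_j$, then modulo $\ell$ the map $\iota_j$ is a non-zero multiple of $\iota_i$;
\item[(c)] if $P_i\neq P_j$, then $\overline P_i\cap\overline P_j$ is zero or is spanned by $\iota_i(a)$ for some $a\in S$;
\item[(d)] if the reduction of $f\in D$ lies in $\overline P_i$, then it is a multiple of $\iota_i(a)$ for some $a\in S$.
\end{enumerate}
Put $C=|D|+sb$. We also assume that $\ell>bC$ and $\ell>|\operatorname{supp}\Delta|$.

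If $T_i$ lies over $T$, we write $\Lambda_i=\Lambda_T$ and $A_i=A(\Lambda_T)$. Call a line in $F\otimes\F_\ell$ \emph{forbidden} if it is spanned by an element of $D$, or if it is the image under some $\iota_j$ of a line in $\Lambda_j$. There are at most $C$ forbidden lines. By (b), (c) and (d), every forbidden line that lies in $\overline P_i$ is the image under $\iota_i$ of a line in $\Lambda_i$.

Let $G\subset\Hom(F,\mu_\ell)$ be the set of characters that are non-trivial on all forbidden lines. For $\psi\in G$ the representation $\Ind\psi$ is sharp by Step~2, and $\psi\circ\iota_i\in A_i$ for all $i$.

\smallskip
\emph{Step 4: the multiplicities.}

\begin{claim}
There is a probability measure on $G$, with rational values, whose image under $\psi\mapsto\psi\circ\iota_i$ is the uniform measure on $A_i$ for every $i$.
\end{claim}

Renumber the tori so that $P_1,\dots,P_m$ are the distinct planes. By (b) it suffices to consider $i\leq m$. Let $B_i=A_i/\F_\ell^\times$, a set with at most $\ell$ elements, and let $\operatorname{pr}_i\colon G\to B_i$ be the natural map. It suffices to find a measure whose image under each $\operatorname{pr}_i$ is uniform, since we can then average it over the action of $\F_\ell^\times$ on $G$.

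We first show that the maps $\operatorname{pr}_i$ are nearly pairwise independent. Fix $i\leq m$ and $\theta\in A_i$. Consider the affine space
\[ W=\{\psi\in\Hom(F,\mu_\ell)\mid\psi\circ\iota_i=\theta\}.\]
No element of $W$ is trivial on a forbidden line in $\overline P_i$. For any other forbidden line, the proportion of elements of $W$ that are trivial on it is $1/\ell$. Thus $|W\cap G|\geq(1-C/\ell)|W|>0$.

Now let $j\leq m$ with $j\neq i$, and let $\psi$ be uniformly distributed in $W$. If $\overline P_i\cap\overline P_j=0$, then $\psi\circ\iota_j$ is uniformly distributed in a plane over $\F_\ell$. Otherwise, by (c), the intersection is a line on which $\psi$ is fixed and non-trivial. In that case $\psi\circ\iota_j$ is uniformly distributed in an affine line that misses the origin. In both cases $\psi\circ\iota_j$ lies in a given $\F_\ell^\times$-orbit with probability at most $1/\ell$. Hence
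\begin{equation}\label{eq:indep}
\frac{|\{\psi\in W\cap G\mid \operatorname{pr}_j(\psi)=y\}|}{|W\cap G|}\leq\frac1{\ell-C}\quad\text{for all }y\in B_j.
\end{equation}

Suppose that no probability measure on $G$ has uniform images under all the $\operatorname{pr}_i$. By the separation theorem for convex sets there are functions $u_i\colon B_i\to\R$, each with sum zero, such that
\begin{equation}\label{eq:sep}
\sum_{j=1}^m u_j(\operatorname{pr}_j(\psi))>0\quad\text{for all }\psi\in G.
\end{equation}
Let $-M\leq0$ be the smallest value taken by any of these functions. Say that $u_i$ takes it at the orbit of $\theta\in A_i$, and form $W$ for this $i$ and $\theta$. For $j\neq i$ the function $u_j+M$ is non-negative, and its sum is at most $\ell M$. By \eqref{eq:indep}, the average of $u_j\circ\operatorname{pr}_j$ over $W\cap G$ is at most
\[ \frac{\ell M}{\ell-C}-M=\frac{CM}{\ell-C}.\]
So the average over $W\cap G$ of the left hand side of \eqref{eq:sep} is at most
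\[ -M+(m-1)\frac{CM}{\ell-C},\]
which is not positive, since $\ell>mC$. This contradiction shows that the measure exists. It can be taken to have rational values, because it is subject only to linear equations and inequalities with rational coefficients. This proves the claim.

\smallskip
\emph{Step 5: conclusion.} Clearing denominators turns the measure into non-negative integers $w(\psi)$. The representation
\[ \a=\bigoplus_{\psi\in G}(\Ind\psi)^{\oplus w(\psi)}\]
is sharp. The restriction of $\Ind\psi$ to a boundary torus $T$ is the sum, over all $T_i$ lying over $T$, of the $n^2$ characters $\eta$ with $\eta^n=\psi\circ\iota_i$. By Step~4, the restriction of $\a$ to $T$ contains exactly the characters $\eta$ with $\eta^n\in A(\Lambda_T)$, and all of them with the same multiplicity. So it is standard of type $\Lambda_T$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:graph} and~\ref{thm:main}}

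\subsection{Reductions}

Let $N$ be irreducible. If $x_N$ vanishes identically, then by \eqref{eq:fk} every representation detects it. The same is true if $N$ is Seifert fibered, because then every class of positive norm is fibered. If $N$ is hyperbolic, then Theorem~\ref{thm:fv} provides a representation of some dimension $k_N$, and direct sums give one in every dimension divisible by $k_N$.

We may therefore assume that $N$ has at least one JSJ torus, and that it is neither a torus bundle nor a union of two copies of $Q$. Each piece is then hyperbolic with non-empty boundary, or is as in Proposition~\ref{prop:seifert}, or is a copy of $Q$. Let $\mathcal T$ be the set of all JSJ tori and boundary tori of $N$.

Suppose that we have chosen $n$, $\ell$, $k$ and a type $\Lambda_T$ for each $T\in\mathcal T$. Suppose also that each piece has a sharp representation of dimension $k$ which is standard of type $\Lambda_T$ on each of its boundary tori $T$. Then the flat unitary bundles on the two sides of a JSJ torus are isomorphic over that torus. Gluing them gives a representation $\a\colon\pi_1(N)\to U(k)$, which is sharp by Lemma~\ref{lem:glue}. It remains to make these choices in such a way that $k$ does not depend on $N$.

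\subsection{Proof of Theorem~\ref{thm:graph}}

We take $n=13$ and $\ell=2$. For each $T\in\mathcal T$ we choose a set $\Lambda_T$ of exactly two of the three lines, containing the lines of the fibers of the adjacent pieces. If $T$ bounds a copy of $Q$, then $\Lambda_T$ is automatically $\sigma$-invariant. By \eqref{eq:dim} with $\nu=2$, the number $k=2\cdot13^2=338$ is admissible for every $\Lambda_T$. Proposition~\ref{prop:seifert} and Lemma~\ref{lem:klein} now provide the representations of the pieces. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mathcal Y_\partial$ be the set of members of $\mathcal Y$ with non-empty boundary. We make the following choices, all of which depend only on $\mathcal Y$.

First we choose $n\geq13$ divisible by the number $n_0$ of Proposition~\ref{prop:hyp} for every $Y\in\mathcal Y_\partial$. This determines finite sets of slopes $S_Y$. Let $s_0\geq1$ be an upper bound for their sizes, and let $s=2s_0+1$. Next we choose a prime $\ell\geq s$ that is large enough for Proposition~\ref{prop:hyp} to apply to every $Y\in\mathcal Y_\partial$.

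For each such $Y$ there are now only finitely many ways to assign types to the boundary tori. For every assignment allowed by Proposition~\ref{prop:hyp} we fix one representation as in that proposition. Finally we let $k$ be a common multiple of the dimensions of these finitely many representations, of the numbers $k_Y$ for $Y\in\mathcal Y$, and of the numbers
\[ 2\ell\,n^2(\ell-1)(\ell+1-j),\qquad j=1,\dots,s.\]
Then $k$ is admissible for every type with at most $s$ elements.

Now let $N$ be given, and identify each hyperbolic piece with a member of $\mathcal Y_\partial$. For $T\in\mathcal T$ we form $\Lambda_T$ as follows. Each hyperbolic side $Y$ of $T$ contributes the reductions of the slopes of $S_Y$ on that side. Each Seifert fibered side contributes the line of its fiber. If $T$ bounds a copy of $Q$, we add the images of these lines under $\sigma$; note that the line of the fiber of $Q$ is fixed by $\sigma$. If the resulting set is empty, we add an arbitrary line. In all cases $1\leq|\Lambda_T|\leq s$.

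On each hyperbolic piece we take a direct sum, of dimension $k$, of copies of the representation fixed above. On the remaining pieces we apply Proposition~\ref{prop:seifert} and Lemma~\ref{lem:klein}. \qed

\section{Representations with finite image}

We finish with the proof of Proposition~\ref{prop:finite}. Fix $k$, choose primes $q>p>2k+1$, and let $E$ be the exterior of the $(p,q)$ torus knot.

\begin{lemma}\label{lem:abelian}
Every complex representation of $\pi_1(E)$ with finite image and of dimension at most $k$ has abelian image.
\end{lemma}

\begin{proof}
The image is generated by two elements $x$ and $y$ such that $x^p=y^q$ is central. So $x$ is the product of a central element and an element of $p$-power order, and likewise for $y$ and $q$. Feit and Thompson \cite{FT61} proved that a finite subgroup of $\GL(k,\C)$ has a normal Sylow subgroup for every prime greater than $2k+1$. Normal subgroups of coprime orders commute, hence $x$ and $y$ commute.
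\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
In both examples $\a$ denotes a representation with finite image and of dimension $j\leq k$.

Let $\Sigma$ be a surface of genus one with two boundary circles. Attach two copies of $E$ to $\Sigma\times S^1$, gluing the longitudes to circle fibers and the meridians to the components of $\partial\Sigma$. The result $N$ is a closed graph manifold. It has a class $\phi$ that is non-zero on the meridians, and $x_N(\phi)>0$ by the additivity of the norm. Abelianizing the two copies of $\pi_1(E)$ turns $\pi_1(N)$ into $\pi_1(\Sigma)$, which is free of rank three. By Lemma~\ref{lem:abelian}, both $\a$ and $\phi$ factor through this quotient. Therefore $H_1(N;\C(t)^j)$ surjects onto $H_1(\Sigma;\C(t)^j)$, which has dimension at least $2j$. It follows that $\tau(N,\phi,\a)=0$.

Now let $N$ be the exterior of an untwisted Whitehead double of the $(p,q)$ torus knot, and let $\phi$ generate $H^1(N;\Z)$. This knot has genus one, so $x_N(\phi)=1$. Abelianizing $\pi_1(E)$ turns $\pi_1(N)$ into the group of the unknot. By Lemma~\ref{lem:abelian}, $\a$ is a sum of characters. Since the Alexander polynomial of the knot is $1$, we obtain $\deg\tau(N,\phi,\a)=-j$. So in neither example does $\a$ detect the Thurston norm.
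\end{proof}

\end{document}
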